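\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ta}{\theta}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\rar}{\rightarrow}
\newcommand{\lar}{\leftarrow}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bp}{\bar{p}}
\DeclareMathOperator{\hgt}{ht}

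\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf A short proof of the finite-dimensionality conditions\\
for the super-Yangian of type $D(n,m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Molev's necessary conditions on the highest weight of a
finite-dimensional irreducible representation of the Yangian of $\osp_{2n|2m}$.
It needs representation theory only for the Yangians of $\gl_2$ and $\gl_{1|1}$:
the special odd reflection of the original proof turns out to be the $\gl_{1|1}$ rule
applied to a second pair of indices. A brief addition yields the sufficiency of the
conditions, recently established by Huang and Lu, and hence the classification for
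linear highest weights. The $\gl_{1|1}$ rule is reproved in the Appendix.
\end{abstract}

\section{Introduction}\label{sec:int}

In \cite[Thm~3.7]{m:rd}, Molev found conditions satisfied by the highest weight of every
finite-dimensional irreducible representation of the extended Yangian $\X(\osp_{2n|2m})$,
following his work with Ragoucy on $\osp_{2n+1|2m}$ \cite{mr:rb}. He showed that they are
sufficient for linear highest weights \cite[Thm~4.1]{m:rd} and conjectured that they are
always sufficient. The conjecture has now been proved by Huang and Lu~\cite{hl:fd}, who take
the necessity from \cite{m:rd}. Our main purpose is to give a simpler proof of the necessity
(Theorem~\ref{thm:necess}). The same argument leads quickly to the other two results
(Theorems~\ref{thm:suff} and~\ref{thm:linear}).

The difficult condition is attached to the long simple root of $\spa_{2m}$, which is not
a simple root of $\osp_{2n|2m}$. As for Lie superalgebras \cite{cw:dr}, one makes it simple by
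a chain of odd reflections, and we retain this plan from \cite{m:rd}. There it is carried out
with the odd reflections of type $A$ \cite{m:or}, the embedding theorem \cite{m:dt,ft:oy}, and
an additional odd reflection for $\X(\osp_{2|2})$, which is computed from the expression of the
center in Gaussian generators. The conditions are then read off from the classification
theorems for $\Y(\gl_{n|m})$ \cite{zh:sy}, $\X(\oa_{2n})$ \cite{amr:rp} and
$\X(\osp_{2|2})$ \cite{m:rs}.

Two observations allow us to dispense with the embedding theorem, the additional reflection and
these three classification theorems. First, an odd simple root belongs to \emph{two} pairs of
indices, and each pair gives a copy of $\Y(\gl_{1|1})$ acting irreducibly on the same root string
(Lemma~\ref{lem:string}). The $\gl_{1|1}$ rule, applied to both pairs, therefore gives every
component of the reflected highest weight (Proposition~\ref{prop:odd}). Second, the reduction of
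rank is needed only on a top subspace of the module, where it amounts to taking a Schur
complement of the $R$-matrix (Lemma~\ref{lem:schur}).

For the sufficiency we use local nilpotency of the even root vectors, as do Huang and Lu.
An elementary truncation property (Lemma~\ref{lem:trunc}) takes the place of the theorem on
local Weyl modules \cite{bcm:wm} on which they rely. The tensor product constructions of
\cite{m:rd} are not needed.

Apart from the basic structure of the algebra, we use only the two known rank one results
collected in Proposition~\ref{prop:rankone}. One is the theorem of Tarasov and Drinfeld for
$\Y(\gl_2)$. The other concerns $\Y(\gl_{1|1})$, and in the Appendix we derive it from the
centrality of the quantum Berezinian.

\section{Definitions and preliminaries}\label{sec:def}

Fix positive integers $m,n$. Put $I=\{1,\dots,2m+2n\}$ and $i'=2m+2n+1-i$. The parity $\bi$ of an
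index is $1$ if $i\leqslant m$ or $i\geqslant m'$, and $0$ otherwise. Set $\ta_i=-1$ for
$i\geqslant m'$ and $\ta_i=1$ otherwise. Let $V$ be the superspace with basis vectors $e_i$ of
parity $\bi$. On $V\ot V$ we have the operators
\[
P=\sum_{i,j}(-1)^{\bj}e_{ij}\ot e_{ji},\qquad
Q=\sum_{i,j}(-1)^{\bi\bj}\ta_i\ta_j\,e_{ij}\ot e_{i'j'},\qquad
R(u)=1-\frac Pu+\frac{Q}{u-\ka},
\]
where $\ka=n-m-1$. Here $P$ is the graded flip, while $Q$ has rank one:
\begin{equation}\label{Q}
Q(e_j\ot e_l)=\de_{lj'}(-1)^{\bj}\,\ta_j\sum_i\ta_i\,e_i\ot e_{i'}.
\end{equation}

The \emph{extended Yangian} $\X=\X(\osp_{2n|2m})$ of \cite{aacfr:rp} is generated by the
coefficients, of parity $\bi+\bj$, of the series
$t_{ij}(u)=\de_{ij}+\sum_{r\geqslant1}t_{ij}^{(r)}u^{-r}$ with $i,j\in I$. The matrix
$T(u)=[t_{ij}(u)]$ is identified with $\sum(-1)^{\bi\bj+\bj}e_{ij}\ot t_{ij}(u)$ and is subject to
\begin{equation}\label{RTT}
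R(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u-v).
\end{equation}
Such identities are understood after clearing denominators in $u-v$. Entry by entry,
\begin{align}
[t_{ij}(u),t_{kl}(v)]&=\frac{(-1)^{\bi\bj+\bi\bk+\bj\bk}}{u-v}
\big(t_{kj}(u)\,t_{il}(v)-t_{kj}(v)\,t_{il}(u)\big)\nonumber\\
&\quad-\frac{\de_{ki'}}{u-v-\ka}\sum_{p}(-1)^{\bi+\bi\bj+\bj\bp}\,\ta_i\ta_p\,
t_{pj}(u)\,t_{p'l}(v)\label{defrel}\\
&\quad+\frac{\de_{lj'}}{u-v-\ka}\sum_{p}(-1)^{\bi\bk+\bj\bk+\bi\bp}\,\ta_{j'}\ta_{p'}\,
t_{kp'}(v)\,t_{ip}(u),\nonumber
\end{align}
with the super-commutator on the left. The relations are preserved by \emph{rescaling}, that is,
by multiplying all $t_{ij}(u)$ by one series in $1+u^{-1}\CC[[u^{-1}]]$.

We recall two basic facts from \cite{aacfr:rp}. If $T^t(u)$ is the matrix with the $(i,j)$ entry
$(-1)^{\bi\bj+\bj}\ta_i\ta_j\,t_{j'i'}(u)$, then
\begin{equation}\label{ttra}
T(u-\ka)\,T^t(u)=c(u)\,1
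\end{equation}
for a series $c(u)$ with central coefficients. Also, the coefficients of $u^{-1}$ in the entries of
$T(u)-T^t(u)$ span a copy of $\osp_{2n|2m}$. Its adjoint action preserves the span of the
$t_{ij}^{(r)}$ for each fixed $r$, and $t_{ij}^{(r)}$ has weight $\ep_i-\ep_j$. Here
$\ep_1,\dots,\ep_{m+n}$ is the usual basis of weights and $\ep_{i'}=-\ep_i$.

Call $K\subset I$ \emph{isotropic} if $K\cap K'=\varnothing$. For $K$ isotropic or $K=I$, let $\X_K$
be the subalgebra generated by the $t_{ij}^{(r)}$ with $i,j\in K$. If $K$ is isotropic, only the
first line of \eqref{defrel} survives, so these generators obey \eqref{RTT} with $R(u)=1-P/u$.
In either case, give $t_{ij}^{(r)}$ degree $r$. The generators of $\X_K$ super-commute modulo terms
of lower degree. Hence, for any ordering of the generators, the elements of $\X_K$ of degree at most
$q$ are spanned by the \emph{ordered monomials} of degree at most $q$ with no repeated odd factor.

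In the next proposition, $M$ is an irreducible module for the coefficients of four series
$t_{kl}(u)$, $k,l\in\{i,j\}$. We assume that it contains a vector $\xi\ne0$ with
\[
t_{ij}(u)\,\xi=0,\qquad t_{ii}(u)\,\xi=\mu_i(u)\,\xi,\qquad t_{jj}(u)\,\xi=\mu_j(u)\,\xi.
\]
Let $M_k$ be the span of the vectors $t_{ji}^{(r_1)}\cdots t_{ji}^{(r_k)}\xi$, and let $P^{\circ}$ be
the ordinary flip of $\CC^2\ot\CC^2$.

\begin{prop}\label{prop:rankone}
{\rm(i)} Let $\bi=\bj$, and let the series obey \eqref{RTT} with $R(u)=1-hP^{\circ}/u$, where
$h\ne0$. Then $\dim M<\infty$ if and only if $\mu_i(u)/\mu_j(u)=D(u+h)/D(u)$ for a monic polynomial
$D(u)$.

{\rm(ii)} Let $\bi\ne\bj$, and let the series obey \eqref{RTT} with $R(u)=1-P/u$. Then
$\dim M<\infty$ if and only if $\mu_i(u)/\mu_j(u)$ is rational. In this case write the ratio as
$A(u)/B(u)$ with coprime monic polynomials. The last nonzero space $M_k$ is one-dimensional, and
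$t_{ii}(u)$ and $t_{jj}(u)$ act on it by
\begin{equation}\label{rule}
\mu_i(u)\,\frac{A(u-h)}{A(u)}\qquad\text{and}\qquad\mu_j(u)\,\frac{B(u-h)}{B(u)},
\qquad h=(-1)^{\bi}.
\end{equation}
\end{prop}

Part (i) is the classification theorem for $\Y(\gl_2)$ \cite{t:im,d:nr}, applied to the series
$t_{kl}(hu)$; see \cite[Sec.~3.3]{m:yc}. It covers an isotropic pair of equal parity, with
$h=(-1)^{\bi}$. In part (ii), the criterion is due to Zhang \cite{zh:rs} and the rule \eqref{rule} is
the odd reflection of \cite{m:or}; see also \cite{l:no}. A proof is included in
Appendix~\ref{sec:app}.

\section{Highest weight representations}\label{sec:hw}

Instead of changing the parity sequence, we keep the algebra fixed and reorder the indices.
By an \emph{order} we mean a total order $\prec$ on $I$ which is reversed by $i\mapsto i'$. The
generator $t_{ij}^{(r)}$ is \emph{raising} if $i\prec j$ and \emph{lowering} if $j\prec i$.
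A \emph{highest vector} for $\prec$ is a common eigenvector of all $t_{ii}(u)$ which is killed by the
raising generators.

Throughout, $L=L(\la(u))$ is an irreducible $\X$-module with a highest vector $\xi$ for the natural
order, and $t_{ii}(u)\,\xi=\la_i(u)\,\xi$ for $i\in I$. As in \cite{m:rd}, the module is labelled by
its \emph{highest weight} $\la(u)=(\la_1(u),\dots,\la_{m+n}(u),\la_{(m+n)'}(u))$. We abbreviate
\[
a=m,\qquad b=m+n,
\]
so that $a$ is odd and $b$ is even as an index.

In Secs.~\ref{subsec:red} and \ref{subsec:odd} we take any order $\prec$ for which $L$ has a highest
vector $\eta$. Let $\om$ be its weight and $\mu_i(u)$ its eigenvalues. The weights of the raising
generators form a positive system in the root system of type $C_{m+n}$, and the simple roots
$\ep_i-\ep_j$ come from the adjacent pairs $i\prec j$. By the ordered monomials, $L$ is the direct
sum of the weight spaces $L_{\om-\beta}$, where $\beta$ runs over sums of positive roots, and
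$L_{\om}=\CC\eta$. In particular, $c(u)$ acts on $L$ as a scalar series.

\subsection{Reduction of rank}\label{subsec:red}

Let $J$ be an isotropic initial segment of $(I,\prec)$ and put $I_0=I\setminus(J\cup J')$. Set
$d_i=1,0,-1$ for $i$ in $J,I_0,J'$, respectively. The linear function $d$ on weights with
$d(\ep_i)=d_i$ is nonnegative on positive roots. Hence the subspace
\[
L^J=\bigoplus_{d(\beta)=0}L_{\om-\beta}
\]
is preserved by the elements of $\X$ of $d$-degree zero, and is killed by $t_{ij}(u)$ if $d_i>d_j$.

The next lemma is the part of the embedding theorem that we need; cf. \cite[Sec.~5]{amr:rp} for the
non-super case, and \cite{ht:rr} for a recent proof of the full theorem by fusion. Block triangular
factorizations of $R$-matrices are familiar in other settings \cite{mo:qg}.

\begin{lem}\label{lem:schur}
On $L^J$, the matrix $T^0(u)=[t_{ij}(u)]_{i,j\in I_0}$ satisfies \eqref{RTT} and \eqref{defrel} with
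$I$ replaced by $I_0$ and $\ka$ replaced by $\ka-s$, where $s=\sum_{j\in J}(-1)^{\bj}$.
\end{lem}

\begin{proof}
Write $V=V_+\oplus V_0\oplus V_-$ according to $d$-degree. The degree zero part of $V\ot V$ is the
direct sum of
\[
E_+=V_+\ot V_-,\qquad E_0=V_0\ot V_0,\qquad E_-=V_-\ot V_+.
\]
Since $R=R(u-v)$ preserves degrees, \eqref{RTT} remains true if we keep only these rows and columns
in $R$, $T_1(u)T_2(v)$ and $T_2(v)T_1(u)$. The remaining entries of the last two matrices are
$\pm t_{ij}(u)t_{kl}(v)$ and $\pm t_{kl}(v)t_{ij}(u)$ with $d_i+d_k=d_j+d_l=0$, and they preserve
$L^J$. There the first vanishes if $d_i<d_j$, and the second if $d_i>d_j$. So the two matrices are
upper and lower block triangular, respectively, and the corner $E_+\oplus E_0$ of the relation reads
\[
\begin{bmatrix}R_{++}&R_{+0}\\R_{0+}&R_{00}\end{bmatrix}
\begin{bmatrix}\ast&\ast\\0&T^0_1(u)T^0_2(v)\end{bmatrix}=
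\begin{bmatrix}\ast&0\\ \ast&T^0_2(v)T^0_1(u)\end{bmatrix}
\begin{bmatrix}R_{++}&R_{+0}\\R_{0+}&R_{00}\end{bmatrix}.
\]
The block $R_{++}$ is invertible over $\CC(u-v)$. Multiply by the row $(-R_{0+}R_{++}^{-1},\,1)$ on
the left and by the column with entries $-R_{++}^{-1}R_{+0}$ and $1$ on the right. This gives
\eqref{RTT} for $T^0(u)$, with $R$ replaced by $\wt R=R_{00}-R_{0+}R_{++}^{-1}R_{+0}$.

The flip $P$ exchanges $E_+$ and $E_-$, so among the four blocks it contributes only to $R_{00}$.
By \eqref{Q} we have $Q_{++}Q_{+0}=s\,Q_{+0}$ and $Q_{0+}Q_{+0}=s\,Q_{00}$. With $z=u-v-\ka$ we get
$R_{++}^{-1}R_{+0}=Q_{+0}/(z+s)$, and therefore
\[
\wt R=1-\frac{P_{00}}{u-v}+\Big(\frac1z-\frac{s}{z(z+s)}\Big)Q_{00}
=1-\frac{P_{00}}{u-v}+\frac{Q_{00}}{u-v-\ka+s}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:middle}
{\rm(i)} If $I_0=\{a\prec a'\}$, then $T^0(u)$ obeys \eqref{RTT} on $L^J$ with
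$R(u)=1+2P^{\circ}/u$.

{\rm(ii)} If $I_0=\{a\prec b\prec b'\prec a'\}$, then
$\mu_a(u)\,\mu_{a'}(u)=\mu_b(u)\,\mu_{b'}(u)$.

{\rm(iii)} If $I_0=\{b\prec b'\}$, then $\eta$ is also a highest vector for the order in which $b$ and
$b'$ are transposed.
\end{cor}

\begin{proof}
The values of $\ka-s$ are $-2$, $-1$ and $0$, respectively. In case (i) we have
$P_{00}=-P^{\circ}$ and $Q_{00}=P^{\circ}-1$, so the reduced $R$-matrix is
$\frac{u+1}{u+2}\,(1+2P^{\circ}/u)$.

In case (ii), apply the reduced relation \eqref{defrel} with $(i,j,k,l)=(a,b,a',b')$ to $\eta$. Only
$p=a,b$ contribute to the first sum and only $p=a$ to the second. We obtain
\[
(u-v)\,t_{ab}(u)\,t_{a'b'}(v)\,\eta=\big(\mu_b(u)\,\mu_{b'}(v)-\mu_a(u)\,\mu_{a'}(v)\big)\,\eta,
\]
and it remains to put $v=u$.

In case (iii), take $(i,j,k,l)=(b,b,b',b)$, multiply by $u-v$ and put $v=u$. This gives
$t_{b'b}(u)\,t_{bb}(u)+t_{bb}(u)\,t_{b'b}(u)=0$ on $L^J$. As $t_{bb}(u)$ has constant term $1$, the
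series $t_{b'b}(u)$ cannot have a first nonzero coefficient on $L^J$. Thus $t_{b'b}(u)\,\eta=0$.
\end{proof}

\subsection{Odd reflections}\label{subsec:odd}

Let $i\prec j$ be adjacent and put $\al=\ep_i-\ep_j$. The \emph{string}
\[
S=S(\eta,\al)=\bigoplus_{k\geqslant0}L_{\om-k\al}
\]
is killed by every raising generator of weight other than $\al$, because $\al$ is simple. The
adjacent pair $j'\prec i'$ gives the same root and the same string. It is essential that the
following lemma applies to both pairs. For pairs in the first half of $I$ it is a case of
\cite[Prop.~3.3]{hl:fd}, which is proved there with Gaussian generators.

\begin{lem}\label{lem:string}
The string $S$ is irreducible under the four series $t_{kl}(u)$ with $k,l\in\{i,j\}$.
\end{lem}

\begin{proof}
Let $H$ be the first half of $(I,\prec)$. We first show that $L^H$ is irreducible over each of
$\X_H$ and $\X_{H'}$. If $0\ne w\in L^H$, then $L=\X w$. Placing the generators of negative
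$d$-degree on the left and those of positive $d$-degree on the right, we see that $\X_H$ and
$\X_{H'}$ together generate $L^H$ from $w$. Since $t_{l'p'}(u)\,L^H=0$ for $l\in H'$ and $p\in H$,
relation \eqref{ttra} shows that the matrices
\[
\big[t_{kp}(u-\ka)\big]_{k,p\in H'}\qquad\text{and}\qquad
\big[\pm c(u)^{-1}\,t_{l'p'}(u)\big]_{p,l\in H'}
\]
are mutually inverse on $L^H$. Both have constant term $1$, so the coefficients of each are
polynomials in those of the other. Thus $\X_H$ and $\X_{H'}$ act on $L^H$ through the same algebra of
operators, and the claim follows.

If $j\ne i'$, let $K$ be the one of $H,H'$ containing $i,j$, and let $M=L^H$. If $j=i'$, let $K=I$
and $M=L$. In each case $M$ is an irreducible $\X_K$-module containing $S$, and $t_{ij}(u)$,
$t_{ji}(u)$ are the only generating series of $\X_K$ of weights $\pm\al$. So $S$ is generated from
$\eta$ by $t_{ji}(u)$.

A nonzero invariant subspace of $S$ is the sum of its weight components, since $t_{ii}^{(1)}$
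separates them. Choose in it a nonzero vector $w$ of weight $\om-k\al$ with $k$ minimal. Then $w$ is
killed by $t_{ij}(u)$, and hence by all raising generators of $\X_K$. Since $\eta\in\X_Kw$, the
ordered monomials force $k=0$. So the subspace contains $\eta$ and equals $S$.
\end{proof}

\begin{prop}\label{prop:odd}
Let $i\prec j$ be adjacent indices of different parities, and let $\mu_i(u)/\mu_j(u)$ be rational.
Then $\mu_{j'}(u)/\mu_{i'}(u)$ is rational, and $L$ has a highest vector $\ze$ for the order obtained
by transposing $i,j$ and $j',i'$. Its eigenvalues are found by applying the rule \eqref{rule} to each
of the pairs $(i,j)$ and $(j',i')$, and leaving the other $\mu_k(u)$ unchanged.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:string}, Proposition~\ref{prop:rankone}\,(ii) applies to $S$ for both pairs, with
$M_k=L_{\om-k\al}$ each time. The first pair shows that $\dim S<\infty$. Hence the second ratio is
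rational, and the last nonzero weight space of $S$ is spanned by a vector $\ze$ for which
\eqref{rule} holds for both pairs. The raising generators of the new order are the old ones of weight
other than $\al$, together with those of weight $-\al$. All of them kill $\ze$.

Now let $k\notin\{i,j,i',j'\}$. By \eqref{defrel},
\begin{align*}
(u-v)\,[t_{kk}(u),t_{ji}(v)]&=\pm\big(t_{jk}(u)\,t_{ki}(v)-t_{jk}(v)\,t_{ki}(u)\big),\\
(u-v)\,[t_{ji}(u),t_{kk}(v)]&=\pm\big(t_{ki}(u)\,t_{jk}(v)-t_{ki}(v)\,t_{jk}(u)\big).
\end{align*}
The first expression vanishes on $S$ if $k\prec i$, and the second if $j\prec k$. As $S$ is generated
from $\eta$ by $t_{ji}(u)$, the series $t_{kk}(u)$ acts on all of $S$ by $\mu_k(u)$.
\end{proof}

\subsection{Necessary conditions}\label{subsec:nec}

We use the arrow notation of \cite{m:rd}. Both $\mu(u)\rar\nu(u)$ and $\nu(u)\lar\mu(u)$ mean that
$\mu(u)/\nu(u)=D(u+1)/D(u)$ for a monic polynomial $D(u)$. The symbol
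$\mu_2(u)\rightrightarrows\mu_1(u)\leftleftarrows\mu_{2'}(u)$ means that
$\mu_1(u)/\mu_2(u)=A(u)/B(u)$ with coprime monic polynomials, and that
\begin{equation}\label{double}
\frac{\mu_{2'}(u)\,B(u-1)}{\mu_1(u)\,A(u+1)}=\frac{D(u+2)}{D(u)}
\end{equation}
for a monic polynomial $D(u)$. This condition is invariant under rescaling. In the normalization
$\mu_1(u)=u^{-p}A(u)$, $\mu_2(u)=u^{-p}B(u)$, the left hand side takes the form used in
\cite[Cor.~3.5]{m:rd}, namely
\[
\Big(\frac{u-1}{u+1}\Big)^p\,\frac{\mu_2(u-1)\,\mu_{2'}(u)}{\mu_1(u)\,\mu_1(u+1)}.
\]

If the ratios $\la_m(u)/\la_{m+k}(u)$ are rational for $k=1,\dots,n$, set $\la_m^{[0]}(u)=\la_m(u)$
and define recursively
\begin{equation}\label{recur}
\la_m^{[k]}(u)=\la_m^{[k-1]}(u)\,\frac{A_k(u+1)}{A_k(u)},\qquad\text{where}\quad
\frac{\la_m^{[k-1]}(u)}{\la_{m+k}(u)}=\frac{A_k(u)}{B_k(u)}
\end{equation}
with coprime monic polynomials $A_k(u)$ and $B_k(u)$.

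\begin{thm}\label{thm:necess}
Suppose that $\dim L(\la(u))<\infty$. Then the ratio $\la_m(u)/\la_{m+1}(u)$ is rational, and
\begin{gather}
\la_1(u)\lar\la_2(u)\lar\cdots\lar\la_m(u),\label{condgl}\\
\la_{m+1}(u)\rar\cdots\rar\la_{m+n}(u),\qquad\la_{m+n-1}(u)\rar\la_{(m+n)'}(u),\label{condo}\\
\la_{m+n}(u)\ \rightrightarrows\ \la_m^{[n-1]}(u)\ \leftleftarrows\ \la_{(m+n)'}(u).\label{condosp}
\end{gather}
For $n=1$ the line \eqref{condo} is omitted.
\end{thm}

\begin{proof}
We show that the conditions are \emph{equivalent} to the finite-dimensionality of certain strings in
$L$. By Lemma~\ref{lem:string} and Proposition~\ref{prop:rankone}, the strings
$S(\xi,\ep_i-\ep_{i+1})$ with $1\leqslant i<b$ are all finite-dimensional exactly when
$\la_m(u)/\la_{m+1}(u)$ is rational and the chains of arrows in \eqref{condgl} and \eqref{condo} hold.
By Corollary~\ref{cor:middle}\,(iii), $\xi$ is also a highest vector for an order in which $b-1$ and
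$b'$ are adjacent. So, for $n\geqslant2$, the remaining arrow in \eqref{condo} is equivalent to
$\dim S(\xi,\ep_{b-1}+\ep_b)<\infty$.

Assume these conditions. Then all ratios in \eqref{recur} are rational, and
Proposition~\ref{prop:odd} lets us move the index $a$ past $m+1,\dots,b-1$ in turn. We reach an order
with the middle indices $a\prec b\prec b'\prec a'$ and a highest vector whose eigenvalues satisfy
\[
\mu_a(u)=\la_m^{[n-1]}(u),\qquad\mu_b(u)=\la_b(u),\qquad\mu_{b'}(u)=\la_{b'}(u).
\]
Corollary~\ref{cor:middle}\,(ii) gives
\[
\frac{\mu_{b'}(u)}{\mu_{a'}(u)}=\frac{\mu_a(u)}{\mu_b(u)}=\frac{A_n(u)}{B_n(u)}.
\]
Apply Proposition~\ref{prop:odd} once more. In \eqref{rule} we have $h=-1$ for the pair $(a,b)$ and
$h=1$ for the pair $(b',a')$. We get a highest vector $\ze$ for an order with the middle indices
$a\prec a'$, on which $t_{aa}(u)$ and $t_{a'a'}(u)$ act by
\[
\wt\mu_a(u)=\mu_a(u)\,\frac{A_n(u+1)}{A_n(u)},\qquad
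\wt\mu_{a'}(u)=\mu_{a'}(u)\,\frac{B_n(u-1)}{B_n(u)}=\mu_{b'}(u)\,\frac{B_n(u-1)}{A_n(u)}.
\]
The string $S(\ze,2\ep_a)$ lies in the subspace $L^J$ of Corollary~\ref{cor:middle}\,(i) and is
irreducible by Lemma~\ref{lem:string}. By Proposition~\ref{prop:rankone}\,(i) with $h=-2$, it is
finite-dimensional exactly when
\[
\frac{\wt\mu_{a'}(u)}{\wt\mu_a(u)}=\frac{\la_{b'}(u)\,B_n(u-1)}{\la_m^{[n-1]}(u)\,A_n(u+1)}
\]
has the form $D(u+2)/D(u)$. This is \eqref{condosp}.
\end{proof}

\subsection{Sufficiency of the conditions}\label{subsec:suff}

The following property is well known in type $A$, where it is usually deduced from evaluation
modules. Our proof uses only the defining relations.

\begin{lem}\label{lem:trunc}
Let $M$ be an irreducible module over $\Ac=\X$ or $\Ac=\Y(\gl_{1|1})$ with a highest vector $\xi$.
If $t_{ii}^{(r)}\xi=0$ for all $i$ and all $r>p$, then every $t_{ij}^{(r)}$ with $r>p$ acts on $M$ as
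zero.
\end{lem}

\begin{proof}
Let $N$ be the span of the $t_{ij}^{(r)}$ with $r>p$, and let $\Ac_q$ consist of the elements of degree
at most $q$. Expand $R=R(u-v)$ and $R^{-1}$ in powers of $v^{-1}$. Their constant terms are $1$ and
their coefficients are polynomials in $u$. So the coefficient of $u^{-r}v^{-q}$, $r>p$, in
$T_1(u)T_2(v)=R^{-1}T_2(v)T_1(u)R$ gives $[N,t_{kl}^{(q)}]\subset\Ac_{q-1}N$. By the Leibniz rule and
induction,
\begin{equation}\label{NA}
[N,\Ac_q]\subset\Ac_{q-1}N.
\end{equation}

Let $M^-$ be the sum of the weight spaces of $M$ other than $\CC\xi$. We prove by induction on $q$
that $\Ac_qN\xi\subset M^-$. For $q=0$ this follows from the hypothesis. In general, $\Ac_q$ is spanned
by monomials $xy$, where $x$ is a product of lowering generators and $y$ is a product of the others.
By \eqref{NA} and the induction hypothesis,
\[
xyN\xi\subset xNy\,\xi+\Ac_{q-1}N\xi\subset M^-,
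\]
because $y\,\xi\in\CC\xi$ and $xM^-\subset M^-$. Thus the submodule $\Ac N\xi$ is proper, and so it is
zero. Finally, $NM=N\Ac\,\xi\subset\Ac N\xi$ by \eqref{NA}.
\end{proof}

\begin{thm}[Huang--Lu \cite{hl:fd}]\label{thm:suff}
If the conditions of Theorem~\ref{thm:necess} hold, then $L(\la(u))$ is finite-dimensional.
\end{thm}

\begin{proof}
All the strings in the proof of Theorem~\ref{thm:necess} are now finite-dimensional. Applying
Proposition~\ref{prop:rankone} to $S(\xi,\ep_i-\ep_{i+1})$ for both pairs of indices, we find that
$\la_i(u)/\la_{i+1}(u)$ and $\la_{(i+1)'}(u)/\la_{i'}(u)$ are rational for $i<b$. So is
$\la_b(u)/\la_{b'}(u)$, by \eqref{condosp}. After rescaling, all $\la_i(u)$ with $i\in I$ are
therefore polynomials in $u^{-1}$. By Lemma~\ref{lem:trunc}, $L$ is spanned by monomials in
\emph{finitely many} lowering generators applied to $\xi$. It remains to bound their length.

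For each simple root $\al$ of $\spa_{2m}\oplus\oa_{2n}$ we have a finite-dimensional $\al$-string.
Hence the root vectors of weights $\pm\al$ act nilpotently on some nonzero vector of $L$. Their adjoint
action on $\X$ is locally nilpotent, so they act locally nilpotently on the irreducible module $L$.
The set of weights of $L$ is thus invariant under the Weyl group of $\spa_{2m}\oplus\oa_{2n}$. This
group contains $-\sigma$, where $\sigma$ is the identity for even $n$ and the change of sign of $\ep_b$
for odd $n$.

Let $\om$ be the weight of $\xi$, and define a linear function by $\hgt(\ep_i)=b+1-i$ for
$i\leqslant b$. Since $\xi$ is a highest vector for both orders in Corollary~\ref{cor:middle}\,(iii),
every weight $\nu$ of $L$ satisfies $\hgt\sigma(\om-\nu)\in\ZZ_+$. Replacing $\nu$ by $-\sigma\nu$, we
get
\[
\hgt(\om-\nu)\leqslant\hgt(\om+\sigma\om).
\]
Each lowering generator decreases $\hgt$ by at least $1$, which gives the required bound.
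\end{proof}

\begin{remark}
For $m=n=1$ the two theorems say that \eqref{double} is the finite-dimensionality criterion for
$\X(\osp_{2|2})$. This recovers \cite[Cor.~3.5]{m:rd}, by which the double arrows were originally
defined.
\end{remark}

\section{Representations with linear highest weights}\label{sec:lin}

Let $n\geqslant2$. The \emph{linear highest weights} of \cite{m:rd} are given by
\begin{equation}\label{lin}
\la_i(u)=1+\la_iu^{-1}\quad(1\leqslant i\leqslant m+n),\qquad
\la_{(m+n)'}(u)=\frac{u-1}{u+\la_{m+n}-1},
\end{equation}
with $\la_i\in\CC$. For numbers, $x\rar y$ and $y\lar x$ stand for $x-y\in\ZZ_+$.

\begin{thm}\label{thm:linear}
For the highest weight \eqref{lin}, we have $\dim L(\la(u))<\infty$ if and only if there is
$l\in\ZZ_+$ such that
\[
\la_1\lar\cdots\lar\la_m=-l,\qquad\la_{m+1}\rar\cdots\rar\la_{m+n}\rar0,
\]
and $\la_{m+k}=0$ whenever $l<k\leqslant n$.
\end{thm}

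\begin{proof}
By Theorems~\ref{thm:necess} and \ref{thm:suff}, we only have to evaluate
\eqref{condgl}--\eqref{condosp}. The relation $1+xu^{-1}\rar1+yu^{-1}$ means $x\rar y$, so the two
chains give $\la_1\lar\cdots\lar\la_m$ and $\la_{m+1}\rar\cdots\rar\la_b$. Assume these. The remaining
arrow in \eqref{condo} reads
\[
\frac{u+\la_{b-1}}{u}\cdot\frac{u-1+\la_b}{u-1}=\frac{D(u+1)}{D(u)}.
\]
If $\la_b\in\ZZ_+$, each factor on the left has the required form. If $\la_b\notin\ZZ_+$, clear
denominators and substitute $u=k-\la_b$ for $k=1,2,\dots$ in turn. This gives $D(k+1-\la_b)=0$ for all
$k$, which is impossible. So the arrow means $\la_b\rar0$, and we assume this too.

By \eqref{recur}, $\la_m^{[k]}(u)=1+x_ku^{-1}$, where $x_0=\la_m$ and
\[
x_k=\begin{cases}x_{k-1}&\text{if}\quad x_{k-1}=\la_{m+k},\\ x_{k-1}+1&\text{otherwise.}\end{cases}
\]
Whichever case occurs for $k=n$, condition \eqref{condosp} becomes
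\[
\frac{u\,(u-1)}{(u+x_n)(u+x_n-1)}=\frac{D(u+2)}{D(u)}.
\]
The coefficients of $u^{-1}$ give $x_n=-\deg D$. Conversely, if $x_n=-q$ with $q\in\ZZ_+$, then
$D(u)=\prod_{r=2}^{q+1}(u-r)$ is a solution. So \eqref{condosp} means $x_n\in-\ZZ_+$.

This forces $\la_m=-l$ with $l\in\ZZ_+$. As all $\la_{m+k}$ are nonnegative, the sequence $x_k$ grows by
$1$ at each step while it is negative. If $l\geqslant n$, then $x_n=n-l\leqslant0$ with no further
condition. If $l<n$, then $x_l=0$, and $x_n\leqslant0$ holds exactly when $\la_{m+k}=0$ for
$l<k\leqslant n$.
\end{proof}

\appendix

\section{The odd reflection for the Yangian of $\gl_{1|1}$}\label{sec:app}

We prove Proposition~\ref{prop:rankone}\,(ii), writing $1,2$ for $i,j$. The rationality argument is the
classical one \cite{t:im,zh:rs}, and the use of the Berezinian follows \cite[Prop.~4.1]{m:or}.
Coprimality lets us avoid the explicit lowest vector constructed there.

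Suppose that $\dim M<\infty$. Rescale so that $\mu_2(u)=1$ and
$\mu_1(u)=1+\sum_{r\geqslant1}\ell_ru^{-r}$. The relation
\begin{equation}\label{anti}
[t_{12}(u),t_{21}(v)]=-\frac{h}{u-v}\big(t_{22}(u)\,t_{11}(v)-t_{22}(v)\,t_{11}(u)\big)
\end{equation}
gives $t_{12}^{(r)}t_{21}^{(s)}\xi=-h\,\ell_{r+s-1}\,\xi$. A linear dependence among the vectors
$t_{21}^{(s)}\xi$ thus yields a linear recurrence for the $\ell_r$, and so $\mu_1(u)$ is rational.

Conversely, suppose that the ratio is rational. Rescale so that $\mu_1(u)=u^{-p}A(u)$ and
$\mu_2(u)=u^{-p}B(u)$, where $p=\deg A=\deg B$. By Lemma~\ref{lem:trunc}, $M$ is spanned by the ordered
monomials in the odd elements $t_{21}^{(1)},\dots,t_{21}^{(p)}$ applied to $\xi$. Hence
$\dim M<\infty$.

The last nonzero space $M_k$ is killed by $t_{21}(u)$, so by the defining relations all coefficients of
$t_{11}(u)$ and $t_{22}(u)$ commute on it. Let $\ze\in M_k$ be a common eigenvector. Since $\ze$
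generates $M$, the ordered monomials show that $M_k=\CC\ze$. By Lemma~\ref{lem:trunc}, its eigenvalues
are $u^{-p}\wt A(u)$ and $u^{-p}\wt B(u)$ for monic polynomials $\wt A(u)$ and $\wt B(u)$ of degree $p$.

The inverse quantum Berezinian
\[
z(u)=\big(t_{22}(u)-t_{21}(u)\,t_{11}(u)^{-1}\,t_{12}(u)\big)\,t_{11}(u)^{-1}
\]
has central coefficients \cite{n:qb,g:gd}. Its value on $\xi$ shows that it acts on $M$ by $B(u)/A(u)$.
The defining relations give $t_{12}(u)\,t_{11}(u+h)=t_{11}(u)\,t_{12}(u+h)$, and together with
\eqref{anti} this yields
\begin{align*}
z(u)\,t_{11}(u)\,t_{11}(u+h)&=t_{22}(u)\,t_{11}(u+h)-t_{21}(u)\,t_{12}(u+h)\\
&=t_{22}(u+h)\,t_{11}(u)+t_{12}(u+h)\,t_{21}(u).
\end{align*}
Applying this to $\ze$ we get $\wt A(u+h)/\wt B(u+h)=A(u)/B(u)$. All four polynomials are monic of
degree $p$, and $A(u)$ and $B(u)$ are coprime. Hence $\wt A(u)=A(u-h)$ and $\wt B(u)=B(u-h)$, which is
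\eqref{rule}.\qed

\end{document}
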